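\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cZ}{{\mathcal Z}}
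\newcommand{\bbA}{\mathbb{A}}\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rnc}{\cR^{\mathrm{nc}}}
\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Mot}{\mathrm{Mot}}\newcommand{\NChow}{\mathrm{NChow}}
\newcommand{\Ho}{\mathrm{Ho}}\newcommand{\perf}{\mathrm{perf}}
\newcommand{\op}{\mathrm{op}}\newcommand{\ce}{\mathrm{cr}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\sk}{\mathrm{sk}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\diag}{diag}
\newcommand{\too}{\longrightarrow}

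\begin{document}

\title[Weil restriction of noncommutative mixed motives]{Weil restriction of noncommutative\\ mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada extended Weil restriction along a finite separable field extension to noncommutative Chow motives with coefficients in a binomial ring. We prove that every symmetric monoidal functor which preserves sifted colimits, between rigidly compactly generated stable categories, induces a symmetric monoidal functor on localizing motives. In particular, Weil restriction extends to all noncommutative mixed motives, along any finite \'etale morphism of quasi-compact quasi-separated schemes. The main tool is a classification of the polynomial functors on localizing motives. Over fields we then allow every commutative ring of coefficients $R$ and every finite extension. We show that the Weil restriction of schemes extends to noncommutative motives with $R$-coefficients if and only if the inseparable degree of the extension is invertible in $R$.
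\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Weil restriction}
Let $l/k$ be a finite field extension. The Weil restriction of a quasi-projective $l$-scheme $X$ is the quasi-projective $k$-scheme $\cR_{l/k}(X)$ whose points in a $k$-algebra $B$ are $X(B\otimes_kl)$; see \cite[\S A.5]{CGP}. This construction preserves products, smoothness and \'etaleness. If $l/k$ is separable it also preserves projectivity, and in that case Karpenko \cite{Karpenko} extended it to a non-additive $\otimes$-functor on Chow motives.

\subsection*{Noncommutative motives}
For $l/k$ separable, Tabuada \cite{Tabuada} defined the Weil restriction $\Rnc_{l/k}(A)$ of a dg $l$-algebra $A$ by descending to $k$ the tensor product of the conjugates of $A$. His main result \cite[Thm.~2.3 and Prop.~2.5]{Tabuada} turns this into a $\otimes$-functor
\begin{equation}\label{eq:Tabuada}
\Rnc_{l/k}:\NChow_R(l)\too\NChow_R(k)
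\end{equation}
on Kontsevich's noncommutative Chow motives, provided that the ring of coefficients $R$ is binomial. These motives only account for smooth proper dg algebras. An arbitrary dg category has a motive in the much larger stable category $\Mot(k)$ of noncommutative mixed, or localizing, motives \cite{BGT,CT,HSS}. The universal property of $\Mot(k)$ concerns colimit-preserving functors, so it does not apply to Weil restriction.

Two later works are closest to ours. Bachmann and Hoyois \cite[\S15]{BH} constructed norms along finite \'etale maps on categories of noncommutative motivic spectra, and so obtained an $\infty$-categorical refinement of \eqref{eq:Tabuada} for $R=\bbZ$. Their categories are defined by an excision condition on linear categories of finite type, rather than by localization for all exact sequences. Hilman and Ramzi \cite{HR} proved that the norms attached to an inclusion of finite groups descend to equivariant localizing motives. They deduced that symmetric powers, and the functors $\Gamma_n$ of Barwick--Glasman--Mathew--Nikolaus \cite{BGMN}, act on localizing motives over the sphere spectrum. Their method combines equivariant cubes with the description of motives as a Dwyer--Kan localization, due to Ramzi--Sosnilo--Winges \cite{RSW}.

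\subsection*{Motivation}
The functor \eqref{eq:Tabuada} is subject to three restrictions: on the motives, on the coefficients, and on the extension. Each of them raises a question.
\begin{itemize}
\item[{\bf Q1:}] {\it Does Weil restriction extend to all mixed motives, over any base? More generally, which non-additive operations on complexes act on motives?}
\item[{\bf Q2:}] {\it Does the ring of coefficients have to be binomial?}
\item[{\bf Q3:}] {\it Does the extension have to be separable?}
\end{itemize}
Our answers are stated in \S\ref{sec:statements} and illustrated in \S\ref{sec:computations}.

\section{Statement of results}\label{sec:statements}
By a {\em base} we mean a compactly generated stable presentably symmetric monoidal $\infty$-category $\cV$ whose compact objects are exactly the dualizable ones. An example is the derived category $\cD(S)$ of quasi-coherent complexes on a quasi-compact quasi-separated (=qcqs) scheme. Let $\Cat(\cV)$ be the category of small idempotent complete stable categories linear over the compact objects $\cV^\omega$, and let $U:\Cat(\cV)\to\Mot(\cV)$ be the universal finitary localizing invariant. A lax monoidal functor $F:\cV\to\cW$ between bases gives a functor $F_!:\Cat(\cV)\to\Cat(\cW)$: one applies $F$ to the objects of morphisms and passes to perfect modules; see \S\ref{sec:prelim}.

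A functor between stable presentable categories is {\em polynomial of degree $\le d$} if it preserves sifted colimits and its $(d+1)$-st cross effect vanishes; see \S\ref{sec:poly}. Here is our answer to Q1.

\begin{theorem}\label{thm:main}
Let $F:\cV\to\cW$ be a functor between bases.
\begin{itemize}
\item[(i)] If $F$ is lax monoidal and polynomial of degree $\le d$, then there is a unique polynomial functor $\Mot(F)$ together with a commutative square
$$
\xymatrix@C=4em{
\Cat(\cV)\ar[d]_-U\ar[r]^-{F_!}&\Cat(\cW)\ar[d]^-U\\
\Mot(\cV)\ar[r]_-{\Mot(F)}&\Mot(\cW)\,.}
$$
It has degree $\le d$.
\item[(ii)] If $F$ is a $\otimes$-functor which preserves sifted colimits, then $F$ is automatically polynomial and the above square is a square of $\otimes$-functors. We have $\Mot(F)(U(A))\simeq U(F(A))$ for every algebra $A$ in $\cV$. Moreover, $\cV\mapsto\Mot(\cV)$ is a functor, and $U$ is a natural transformation, on the $\infty$-category of bases and such $\otimes$-functors.
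\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:etale}
A finite \'etale morphism $f:T\to S$ of qcqs schemes induces a polynomial $\otimes$-functor $\Rnc_f:\Mot(T)\to\Mot(S)$. These functors are coherently compatible with composition and base change: $S\mapsto\Mot(S)$ is a normed $\infty$-category in the sense of \cite{BH}. For a finite separable field extension $l/k$, we have $\Rnc_{l/k}(U(A))\simeq U(\Rnc_{l/k}(A))$ for every dg $l$-algebra $A$, and the restriction of $\Rnc_{l/k}$ to $\NChow_\bbZ(l)$ is the functor \eqref{eq:Tabuada}.
\end{corollary}

Theorem \ref{thm:main} rests on the following non-additive extension of the universal property of motives. The descent condition in it is spelled out in Definition \ref{def:descent}. For additive functors, it is equivalent to localization.

\begin{theorem}\label{thm:universal}
Let $\cV$ be a base and $\cX$ a stable presentable category. For every $d$, composition with $U$ is an equivalence from the category of polynomial functors $\Mot(\cV)\to\cX$ of degree $\le d$ to the category of functors $\Cat(\cV)\to\cX$ which are finitary, have degree $\le d$, and satisfy descent.
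\end{theorem}

Now let $l/k$ be any finite field extension, $l_s$ the separable closure of $k$ in $l$, and $q:=[l:l_s]$ the inseparable degree. The norm $\varphi:l\to l_s$, $x\mapsto x^q$, is a field homomorphism. Writing $\varphi^\ast$ for extension of scalars along it, we define
\begin{equation}\label{eq:insep}
\Rnc_{l/k}:=\Rnc_{l_s/k}\circ\varphi^\ast:\Mot(l)\too\Mot(k)\,.
\end{equation}
Coefficients are introduced as in \cite{Tabuada}. For a commutative ring $R$, let $\Ho_R(k)$ be obtained from the homotopy category of $\Mot(k)$ by tensoring the groups of morphisms with $R$ and splitting idempotents. It contains $\NChow_R(k)$ as a full subcategory. The answer to Q2 is that no hypothesis on $R$ is needed.

\begin{theorem}\label{thm:coefficients}
For every finite field extension $l/k$ and every commutative ring $R$, the functor \eqref{eq:insep} extends, naturally in $R$, to a $\otimes$-functor $\Ho_R(l)\to\Ho_R(k)$ which sends $\NChow_R(l)$ to $\NChow_R(k)$. When $l/k$ is separable and $R$ is binomial, it recovers \eqref{eq:Tabuada}.
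\end{theorem}

For Chow motives and separable extensions, finite coefficients are already used by Karpenko; see for instance \cite{Karpenko2}.

It remains to compare \eqref{eq:insep} with the Weil restriction of schemes. When $q>1$, the latter does not preserve properness, so the comparison has to take place among mixed motives. For $M\in\Mot(k)$, let $M\otimes R$ be its image in the category $\Mot(k;R)$ of modules in $\Mot(k)$ over the Eilenberg--MacLane spectrum of $R$. The following criterion answers Q3.

\begin{theorem}\label{thm:criterion}
Let $l/k$ be a finite field extension of inseparable degree $q$, and let $R$ be a commutative ring. The following conditions are equivalent:
\begin{itemize}
\item[(a)] The integer $q$ is invertible in $R$.
\item[(b)] We have $\Rnc_{l/k}(U(X))\otimes R\simeq U(\cR_{l/k}(X))\otimes R$ for every smooth quasi-projective $l$-scheme $X$.
\item[(c)] There is some functor from $\NChow_R(l)$ to the homotopy category of $\Mot(k;R)$ which sends the motive of every smooth projective $l$-scheme $X$ to an object isomorphic to $U(\cR_{l/k}(X))\otimes R$.
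\end{itemize}
\end{theorem}

Thus, whenever the Weil restriction of schemes extends to $\NChow_R(l)$ at all, the $\otimes$-functor of Theorem \ref{thm:coefficients} is such an extension.

\begin{remark}
The category $\Mot(k;R)$ serves only for this comparison. We do not claim that there is a Weil restriction functor $\Mot(l;R)\to\Mot(k;R)$ for every $R$.
\end{remark}

\section{Computations}\label{sec:computations}

\begin{example}[Open and singular schemes]
Let $X$ and $X'$ be quasi-projective $l$-schemes with $U(X)\simeq U(X')$. If $l/k$ is separable, Corollary \ref{cor:etale} and \cite[Thm.~2.6]{Tabuada} (recalled in \S\ref{sec:criterion}) give $U(\cR_{l/k}(X))\simeq U(\cR_{l/k}(X'))$. Hence the two Weil restrictions have the same algebraic $K$-groups in all degrees, negative ones included. If $l/k$ is arbitrary and $X,X'$ are smooth, the proof of Theorem \ref{thm:criterion} gives the same conclusion after inverting $q$.
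\end{example}

\begin{example}[Equivariant norms]
The norm of Hill--Hopkins--Ravenel \cite{HHR}, from genuine $H$-spectra to genuine $G$-spectra, is a $\otimes$-functor between bases which preserves sifted colimits. Theorem \ref{thm:main}(ii) therefore gives a version for linear categories of \cite[Thm.~A]{HR}, by a proof in which the groups play no role.
\end{example}

\begin{example}[Finite flat algebras]
Let $A\to B$ be a finite locally free homomorphism of commutative rings, of rank $d$ and possibly ramified. Ferrand's norm \cite{Ferrand} is the lax monoidal functor $M\mapsto\Gamma^d_A(M)\otimes_{\Gamma^d_A(B)}A$, where $\Gamma^d$ denotes divided powers. By \cite[Thm.~2.19]{BGMN}, its restriction to finitely generated projective modules extends uniquely to a polynomial functor $\cD(B)\to\cD(A)$. The same result, applied to the rings $B^n$, extends the lax monoidal structure. Theorem \ref{thm:main}(i) then gives a polynomial functor $\Mot(B)\to\Mot(A)$ of degree $\le d$.
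\end{example}

\begin{example}[Numerical motives]
For binomial rings, \eqref{eq:Tabuada} descends to numerical motives \cite[Thm.~2.8]{Tabuada}. This fails for $R=\bbF_2$. Let $l/k$ be a separable cubic extension which is not Galois, with Galois closure $L$. The endomorphisms of $U(L)$ over $l$ are spanned by the two elements of $\mathrm{Gal}(L/l)$, whose traces are $2$ and $0$. So $U(l\times L)$ is numerically isomorphic to the unit modulo $2$. Since $l\times L\simeq l\otimes_kl$, the \'etale algebra $\Rnc_{l/k}(l\times L)$ corresponds to the Galois set of self-maps of $\Hom_k(l,L)$. The identity and the constant maps give a factor $k\times l$. As $U(l)$ has dimension $3$ over $k$, it is numerically non-zero modulo $2$. Hence $\Rnc_{l/k}(U(l\times L))$ is numerically decomposable, whereas the unit is not.
\end{example}

\subsection*{Notations}
We work with $\infty$-categories throughout. A {\em $\otimes$-functor} is a symmetric monoidal functor, not assumed to be additive. A functor is {\em finitary} if it preserves filtered colimits, and {\em additive} if it preserves finite sums. The letter $\cX$ denotes a stable presentable category, $|-|$ geometric realization, $\one$ the $\otimes$-unit, and $\fS_n$ the symmetric group. We write $\Mot(S)$ for $\Mot(\cD(S))$, and $U(A)$, $U(X)$ for the motives of the categories of perfect complexes over an algebra $A$ or a scheme $X$.

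\section{Categorical preliminaries}\label{sec:prelim}

\subsection*{Linear categories}
We refer to \cite[\S4--5]{HSS}. The category $\Cat(\cV)$ is compactly generated, semiadditive and symmetric monoidal. Its filtered colimits are computed on underlying categories. Each $\cB\in\Cat(\cV)$ is enriched over $\cV$, and for $x\in\cB$ the functor $\hom(x,-):\Ind\cB\to\cV$ is $\cV$-linear and preserves colimits. Unless we say otherwise, the subcategory {\em generated} by some objects is the smallest thick subcategory which contains them and is stable under $\cV^\omega$. A morphism of $\Cat(\cV)$ which induces equivalences on $\hom$ between generators is fully faithful.

A {\em pair} is a fully faithful morphism $\cA\subset\cB$ in $\Cat(\cV)$, and $\cB/\cA$ denotes the idempotent completed quotient. The category $\Ind(\cB/\cA)$ is the right orthogonal of $\cA$ in $\Ind\cB$. Hence, if a map $z\to z'$ in $\Ind\cB$ has its fiber in $\Ind\cA$ and $\hom(a,z')=0$ for all generators $a$ of $\cA$, then
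\begin{equation}\label{eq:quotient}
\hom_{\cB/\cA}(x,z)\simeq\hom_\cB(x,z')\qquad\text{for all }x\in\cB\,.
\end{equation}

\subsection*{Change of enrichment}
We use the theory of enriched categories of \cite{GH,RZ}. The category $\Cat(\cV)$ is a reflective full subcategory of the category of small $\cV$-enriched categories. The reflection is the $\otimes$-functor $\perf$, which sends $\cA$ to the compact enriched presheaves on $\cA$. The Yoneda functor $\cA\to\perf(\cA)$ is fully faithful and its image generates. The functors inverted by $\perf$ are the {\em Morita equivalences}.

A lax monoidal functor $F:\cV\to\cW$ induces a change of enrichment $F_\ast$. This is functorial in $F$, and is symmetric monoidal when $F$ is; see \cite[\S5.7]{GH}. We set $F_!(\cB):=\perf(F_\ast\cB)$. If $F$ is a colimit-preserving $\otimes$-functor, this is extension of scalars. In general there is a (non-exact) functor $y:\cB\to F_!(\cB)$ whose image generates, and an equivalence
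\begin{equation}\label{eq:hom}
\hom(yx,yx')\simeq F(\hom(x,x'))\,.
\end{equation}
Both are natural in $\cB$, and \eqref{eq:hom} is natural in $x$ and $x'$.

\subsection*{Noncommutative motives}
A {\em localizing invariant} is a finitary functor $E:\Cat(\cV)\to\cX$ with $E(0)=0$ such that $E(\cA)\to E(\cB)\to E(\cB/\cA)$ is a cofiber sequence for every pair. Such a functor is additive. We need the following facts from \cite[\S5]{HSS}; see also \cite{BGT,CT}.
\begin{itemize}
\item The category $\Mot(\cV)$ is stable and presentably symmetric monoidal, and $U$ is a $\otimes$-functor. Composition with $U$ identifies colimit-preserving functors $\Mot(\cV)\to\cX$ with localizing invariants. By currying, the same holds in several variables.
\item By construction, $\Mot(\cV)$ is a Bousfield localization of the category of presheaves of spectra on $\Cat(\cV)^\omega$.
\item The unit is compact, and the mapping spectrum from $\one$ to $U(\cB)$ is the nonconnective $K$-theory $\bbK(\cB)$.
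\end{itemize}
For smooth proper dg $k$-algebras, duality then gives $\Hom(U(A),U(A'))\simeq K_0(A^\op\otimes A')$. This is the embedding $\NChow_R(k)\subset\Ho_R(k)$.

\section{Polynomial functors}\label{sec:poly}
We recall the additive form of the calculus of functors; compare Goodwillie \cite{Goodwillie} and McCarthy \cite{McCarthy}. Let $\cK$ be a semiadditive category and $P:\cK\to\cX$ a functor. Its {\em cross effects} are given by the natural decomposition
$$
P(x_1\oplus\cdots\oplus x_n)\simeq\bigoplus_{I\subseteq\{1,\ldots,n\}}\ce_{|I|}P\big((x_i)_{i\in I}\big)\,,
$$
where $\ce_0P=P(0)$, and $\ce_nP$ is symmetric and {\em reduced}, meaning that it vanishes as soon as one argument is zero. We say that $P$ has {\em degree $\le d$} if $\ce_{d+1}P=0$. In that case $\ce_dP$ is additive in each variable.

The diagonal $\delta:\cK\to\cK^n$ is both left and right adjoint to the sum. Hence, for every reduced functor $L:\cK^n\to\cX$, we have
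\begin{equation}\label{eq:adjunction}
\Nat(L\delta,P)\simeq\Nat(L,\ce_nP)\,,\qquad\Nat(P,L\delta)\simeq\Nat(\ce_nP,L)\,,
\end{equation}
where $\Nat$ is the spectrum of natural transformations. If $L$ is additive in each variable, then expanding sums gives
\begin{equation}\label{eq:diagonal}
\ce_m(L\delta)=0\quad(m>n)\,,\qquad\ce_n(L\delta)\simeq\bigoplus_{\sigma\in\fS_n}L^\sigma\,,
\end{equation}
where $L^\sigma$ is $L$ with its variables permuted. Consequently, for $P$ of degree $\le d$, the canonical maps
\begin{equation}\label{eq:top}
((\ce_dP)\delta)_{h\fS_d}\too P\too((\ce_dP)\delta)^{h\fS_d}
\end{equation}
are equivalences on $\ce_d$, and their cofibers have degree $\le d-1$. Repeatedly taking the cofiber of the left-hand map, we obtain a tower
$$
P=T_dP\to T_{d-1}P\to\cdots\to T_{-1}P=0\,.
$$
Here $T_nP$ has degree $\le n$, and the fiber of $T_nP\to T_{n-1}P$ is $((\partial_nP)\delta)_{h\fS_n}$, where $\partial_nP:=\ce_nT_nP$ is the {\em $n$-th layer}. The tower is functorial in $P$. It commutes with precomposition by additive functors and with postcomposition by colimit-preserving functors. If $P$ has degree $\le n$, then $P\simeq T_nP$.

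The layers of a polynomial functor preserve finite sums and sifted colimits, hence all colimits, in each variable. Composites of polynomial functors are polynomial. We also use \cite[Prop.~2.15]{BGMN}: a functor between stable categories is $d$-excisive if and only if it has degree $\le d$ and preserves the realizations of those simplicial objects which are $n$-skeletal for some $n$.

\section{Proof of Theorem \ref{thm:universal}}\label{sec:universal}

\begin{definition}\label{def:descent}
A map $\cA_\bullet\to\cA'_\bullet$ of simplicial objects of $\Cat(\cV)$ is an {\em absolute equivalence} if $|Q(\cA_\bullet)|\to|Q(\cA'_\bullet)|$ is an equivalence for every functor $Q$ from $\Cat(\cV)$ to a stable presentable category.

A functor $P:\Cat(\cV)\to\cX$ {\em satisfies descent} if $|P(\cB_\bullet)|\to|P(\cB'_\bullet)|$ is an equivalence for every map of simplicial pairs $(\cA_\bullet\subset\cB_\bullet)\to(\cA'_\bullet\subset\cB'_\bullet)$ such that $\cA_\bullet\to\cA'_\bullet$ and $\cB_\bullet/\cA_\bullet\to\cB'_\bullet/\cA'_\bullet$ are absolute equivalences.
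\end{definition}

Levelwise equivalences are absolute equivalences, and so are augmentations which admit extra degeneracies. The functors which satisfy descent are closed under colimits, shifts and retracts. If $P$ satisfies descent, so does $P(-\times\cC)$ for every $\cC$, as one sees from the pairs $\cA_\bullet\subset\cB_\bullet\times\cC$. Finally, if $L$ satisfies descent in each of its variables, then so does $L\delta$, because the realization of a diagonal can be computed one variable at a time.

The next proof uses Waldhausen's relative $S$-construction \cite[\S1.5]{Waldhausen}.

\begin{lemma}\label{lem:additive}
A finitary functor $E:\Cat(\cV)\to\cX$ is a localizing invariant if and only if it is additive and satisfies descent.
\end{lemma}
\begin{proof}
A localizing invariant satisfies descent because realization preserves cofiber sequences. For the converse, let $\cA\subset\cB$ be a pair with quotient $\cC$. Put $\cA_n:=\Fun([n],\cA)$, and let $\cB_n\subset\Fun([n],\cB)$ consist of the diagrams $b_0\to\cdots\to b_n$ whose maps become invertible in $\cC$. The quotient $\Fun([n],\cB)/\cA_n$ is $\Fun([n],\cC)$, and $\cB_n/\cA_n$ is its full subcategory $\cC$ of constant diagrams. The simplicial object $\cA_\bullet$ is the d\'ecalage $S_{\bullet+1}\cA$ of the $S$-construction, so its augmentation to $S_0\cA=0$ admits extra degeneracies. Descent, applied to $(\cA_\bullet\subset\cB_\bullet)\to(0\subset\cC)$, therefore yields
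\begin{equation}\label{eq:realization}
|\cofib(E(\cA_\bullet)\to E(\cB_\bullet))|\simeq|E(\cB_\bullet)|\simeq E(\cC)\,.
\end{equation}

The functors $\cB_n\to\cB$ and $\cA_n\to\cA$ of evaluation at $0$ have the same kernel $\cN_n$. They are quotient functors, since the constant diagram is a fully faithful left adjoint. Hence the map of pairs $(\cN_n\subset\cN_n\times\cB)\to(\cN_n\subset\cB_n)$ is an equivalence on subcategories and on quotients. Descent for constant simplicial pairs, together with additivity, gives $E(\cN_n)\oplus E(\cB)\simeq E(\cB_n)$. Likewise $E(\cN_n)\oplus E(\cA)\simeq E(\cA_n)$. So the simplicial object on the left of \eqref{eq:realization} is constant, and $\cofib(E(\cA)\to E(\cB))\to E(\cC)$ is an equivalence.
\end{proof}

The following result is a motivic counterpart of the extension theorem \cite[Thm.~2.19]{BGMN}.

\begin{proposition}\label{prop:faithful}
For polynomial functors $G,G':\Mot(\cV)\to\cX$, the map $\Nat(G,G')\to\Nat(GU,G'U)$ is an equivalence.
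\end{proposition}
\begin{proof}
Let $\cK:=\Cat(\cV)^\omega$, let $\cM$ be the category of presheaves of spectra on $\cK$ which preserve finite products, and let $u:\cK\to\cM^\omega$ be the canonical functor. The category $\cM$ is compactly generated, and composition with $u$ identifies exact functors $\cM^\omega\to\cX$ with additive functors $\cK\to\cX$. The same holds in several variables. Since $U$ is additive, there is a Bousfield localization $\lambda:\cM\to\Mot(\cV)$ with $\lambda u\simeq U|_\cK$.

Let $H$ and $H'$ be the restrictions of $G\lambda$ and $G'\lambda$ to $\cM^\omega$. As $\lambda$ is a localization and all functors are finitary, we have $\Nat(G,G')\simeq\Nat(H,H')$ and $\Nat(GU,G'U)\simeq\Nat(Hu,H'u)$. So it suffices to prove that
\begin{equation}\label{eq:restriction}
\Nat(H,H')\too\Nat(Hu,H'u)
\end{equation}
is an equivalence for all $d$-excisive functors $H,H':\cM^\omega\to\cX$.

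Such functors are closed under limits and colimits. If one of them has degree $\le n$, then its $n$-th cross effect is exact in each variable, by the criterion recalled at the end of \S\ref{sec:poly}. We can therefore argue by induction on the degrees, using the left-hand map of \eqref{eq:top} for $H$ and the right-hand map for $H'$. This reduces us to $H=L\delta$ and $H'=L'\delta$, where $L$ and $L'$ are exact in each of $n$ and $m$ variables respectively. If $n\neq m$, both sides of \eqref{eq:restriction} vanish by \eqref{eq:adjunction} and \eqref{eq:diagonal}. If $n=m$, the same formulas identify \eqref{eq:restriction} with the sum over $\sigma\in\fS_n$ of the restriction maps $\Nat(L,L'^\sigma)\to\Nat(Lu^n,L'^\sigma u^n)$. These are equivalences by the universal property of $u$.
\end{proof}

It remains to determine the essential image. Let $G$ be polynomial of degree $\le d$. Then $GU$ is finitary and has degree $\le d$. It is a finite extension of the functors $((\partial_nG)U^n\delta)_{h\fS_n}$, and $(\partial_nG)U^n$ is localizing in each variable. So $GU$ satisfies descent.

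Conversely, let $P$ be finitary, of degree $\le d$, and satisfy descent. We use induction on $d$, constant functors being the case $d=0$. In each variable, $\ce_dP$ is finitary and additive, and it is a retract of a functor $P(-\times\cC)$. By Lemma \ref{lem:additive} it is localizing in each variable. So it extends uniquely, and hence symmetrically, to a functor $L:\Mot(\cV)^d\to\cX$ which preserves colimits in each variable. The functor $D:=(L\delta)_{h\fS_d}$ is polynomial of degree $\le d$, and we have a cofiber sequence $DU\to P\to T_{d-1}P$. Hence $T_{d-1}P$ is finitary and satisfies descent. By induction, $T_{d-1}P\simeq G'U$ with $G'$ polynomial of degree $\le d-1$. By Proposition \ref{prop:faithful}, the boundary map $G'U\to\Sigma DU$ comes from a map $G'\to\Sigma D$. Its fiber $G$ is polynomial of degree $\le d$ and satisfies $GU\simeq P$.\qed

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:lax}
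Let $F$ be lax monoidal and polynomial of degree $\le d$. By Theorem \ref{thm:universal}, we must show that $P:=UF_!$ is finitary, has degree $\le d$, and satisfies descent.

\medbreak\noindent\textbf{Step 1: $P$ is finitary.}
Let $\cB=\mathrm{colim}\,\cB_i$ be a filtered colimit. Every object of $\cB$ comes from some $\cB_i$, and the objects of morphisms of $\cB$ are the colimits of those of the $\cB_i$. Since $F$ is finitary, \eqref{eq:hom} shows that $\mathrm{colim}\,F_!(\cB_i)\to F_!(\cB)$ is fully faithful on generators. Its image generates, so it is an equivalence.

\medbreak\noindent\textbf{Step 2: $P$ has degree $\le d$.}
Let $\cB=\cB_0\times\cdots\times\cB_d$. For $I\subseteq\{0,\ldots,d\}$ and $x=(x_i)\in\cB$, put $y_I(x):=\ce_{|I|}y((x_i)_{i\in I})$. Let $\cD_I\subset F_!(\cB)$ be generated by the objects $y_I(x)$. By \eqref{eq:hom},
$$
\hom(yx,yx')\simeq\bigoplus_I\ce_{|I|}F\big((\hom(x_i,x'_i))_{i\in I}\big)\,.
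$$
The summand indexed by $I$ depends only on the $x_i$ and $x'_i$ with $i\in I$, and it is reduced in each of them. Hence this summand is $\hom(y_Ix,y_Ix')$, and $\hom(y_Ix,y_Jx')=0$ for $I\neq J$. It follows that $F_!(\cB)=\prod_I\cD_I$, and that $\cD_I=0$ for $I=\{0,\ldots,d\}$. Each $\cD_I$ lies in the full subcategory $F_!(\prod_{i\in I}\cB_i)$. So the sum of the maps $P(\prod_{i\in I}\cB_i)\to P(\cB)$ over the proper subsets $I$ is a split epimorphism. Its composite with the projection onto $\ce_{d+1}P(\cB_0,\ldots,\cB_d)$ is zero, so this cross effect vanishes.

\medbreak\noindent\textbf{Step 3: the layers of $y$.}
Fix $\cB$, put $\cD:=F_!(\cB)$, and regard $y$ as a functor $\cB\to\Ind\cD$. The functors $\hom(yx,-)$ on $\Ind\cD$ preserve colimits and are jointly conservative. So \eqref{eq:hom} shows that $y$ has degree $\le d$ and that, naturally in all variables,
$$
\hom(yx,\partial_ny(z_1,\ldots,z_n))\simeq\partial_nF(\hom(x,z_1),\ldots,\hom(x,z_n))\,.
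$$
In particular $\partial_ny$ is exact in each variable. We extend it to $(\Ind\cB)^n$ by filtered colimits, and the formula remains valid. Taking cross effects in $x$ and using \eqref{eq:diagonal}, we obtain
\begin{equation}\label{eq:layers}
\hom\big(\ce_my(x_1,\ldots,x_m),\partial_ny(z)\big)\simeq
\begin{cases}
0&m>n\,,\\
\bigoplus_{\sigma\in\fS_n}\partial_nF\big((\hom(x_{\sigma(i)},z_i))_i\big)&m=n\,.
\end{cases}
\end{equation}

Let $\cD^n\subset\cD$ be generated by the values of $\ce_my$ for all $m\ge n$. Then $\cD^0=\cD$ and $\cD^{d+1}=0$. After projection to $\Ind(\cD/\cD^{n+1})$ the functor $y$ has degree $\le n$, so $y\to T_ny$ becomes an equivalence there. Therefore:
\begin{equation}\label{eq:fiber}
\text{the fiber of }\ce_ny\to\partial_ny\text{ takes values in }\Ind\cD^{n+1}\,.
\end{equation}

\medbreak\noindent\textbf{Step 4: subquotients.}
Let $\tau=(\cA\subset\cA^+\subset\cB)$ be a chain of two fully faithful morphisms in $\Cat(\cV)$, which we call a {\em triple}. Let $0\le t\le n\le d$. For $a\in\cA^t$ and $b\in\cB^{n-t}$, put $\langle a,b\rangle:=\ce_ny(a,b)$. We define two subcategories of $\cD$:
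\begin{itemize}
\item $\cD^{n,t}$ is generated by $\cD^{n+1}$ and all the objects $\langle a,b\rangle$;
\item $\cZ$ is generated by $\cD^{n+1}$ and the $\langle a,b\rangle$ for which some $b_j$ lies in $\cA^+$.
\end{itemize}
Morphisms of triples preserve these subcategories. So $\cG^{n,t}(\tau):=\cD^{n,t}/\cZ$ is a functor of $\tau$.

\begin{lemma}\label{lem:triples}
A morphism of triples which induces equivalences on $\cA$ and on $\cB/\cA^+$ induces an equivalence on $\cG^{n,t}$.
\end{lemma}
\begin{proof}
For $b\in\cB$, let $b\to\lambda b$ be the map in $\Ind\cB$ whose fiber lies in $\Ind\cA^+$ and whose target is right orthogonal to $\cA^+$. Consider the composite
\begin{equation}\label{eq:local}
\langle a',b'\rangle\too\partial_ny(a',b')\too\partial_ny(a',\lambda b')\,.
\end{equation}
The fiber of the second map is a finite extension of objects $\partial_ny(a',z)$ with some $z_j\in\Ind\cA^+$. By \eqref{eq:fiber} and passage to filtered colimits, these objects lie in $\Ind\cZ$. So does the fiber of the first map, and hence the fiber of \eqref{eq:local}.

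The target of \eqref{eq:local} is right orthogonal to $\cD^{n+1}$ by \eqref{eq:layers}. Each remaining generator of $\cZ$ has at least $t+1$ entries in $\cA^+$. Every permutation in \eqref{eq:layers} matches one of these entries with some $\lambda b'_j$, so every summand vanishes. Thus the target is right orthogonal to $\cZ$.

We can now compute morphisms in $\cG^{n,t}(\tau)\subset\cD/\cZ$ by \eqref{eq:quotient} and \eqref{eq:layers}. A permutation which matches some $a_i$ with some $\lambda b'_j$ contributes zero. Hence $\hom(\langle a,b\rangle,\langle a',b'\rangle)$ is
\begin{equation}\label{eq:graded}
\bigoplus_{(\sigma,\rho)\in\fS_t\times\fS_{n-t}}\partial_nF\Big(\big(\hom_\cA(a_{\sigma(i)},a'_i)\big)_i,\big(\hom_{\cB/\cA^+}(b_{\rho(j)},b'_j)\big)_j\Big)\,.
\end{equation}
This identification is compatible with any morphism of triples $g$, because \eqref{eq:layers} is natural in $\cB$ and $gb\to\lambda gb$ factors canonically through $g\lambda b$. So, under our hypothesis, $\cG^{n,t}(g)$ is fully faithful.

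As an object of $\cG^{n,t}$, the generator $\langle a,b\rangle$ is exact in each variable by \eqref{eq:fiber}, and it vanishes when some $b_j$ lies in $\cA^+$. As a functor of each $b_j$, it therefore factors through $\cB/\cA^+$. Every object of this quotient, for the target of $g$, is a retract of an object of the form $gb$. So the image of $\cG^{n,t}(g)$ generates, and $\cG^{n,t}(g)$ is an equivalence.
\end{proof}

\medbreak\noindent\textbf{Step 5: $P$ satisfies descent.}
Let $\cA\subset\cB$ be a pair with quotient $\cC$, and take $\cA^+=\cA$. Then $\cD^{n,0}=\cD^n$, and $\cZ$ equals $\cD^{n,t+1}$ for $t<n$ and $\cD^{n+1}$ for $t=n$. So the $\cD^{n,t}$, ordered lexicographically, form a finite filtration of $F_!(\cB)$. It is natural in the pair, and its quotients are the $\cG^{n,t}(\cA\subset\cA\subset\cB)$.

The sum $\cA\times\cB\to\cB$ and the projection $\cA\times\cB\to\cA\times\cC$ define a zig-zag of triples, natural in the pair:
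$$
(\cA\subset\cA\subset\cB)\longleftarrow(\cA\times0\subset\cA\times\cA\subset\cA\times\cB)\too(\cA\times0\subset\cA\times0\subset\cA\times\cC)\,.
$$
Lemma \ref{lem:triples} applies to both maps, and the last triple depends only on $(\cA,\cC)$. Consequently $P(\cB)$, as a functor of the pair, has a finite filtration whose graded pieces have the form $Q^{n,t}(\cA,\cB/\cA)$ for certain functors $Q^{n,t}:\Cat(\cV)^2\to\Mot(\cW)$.

Now take a map of simplicial pairs as in Definition \ref{def:descent}. It induces an equivalence on each $|Q^{n,t}(\cA_\bullet,\cB_\bullet/\cA_\bullet)|$, as one sees by realizing one variable at a time. Hence it induces an equivalence on $|P(\cB_\bullet)|$.\qed

\section{Proof of Theorem \ref{thm:main}(ii) and Corollary \ref{cor:etale}}
In this section $F:\cV\to\cW$ is a $\otimes$-functor which preserves sifted colimits.

\begin{proposition}
The functor $F$ is polynomial.
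\end{proposition}
\begin{proof}
Let $C_\bullet$ be the simplicial object of $\cV$ given by the reduced chains on the simplicial circle. Thus $C_m=\one^{\oplus m}$ and $|C_\bullet|=\Sigma\one$. The object $|F(C_\bullet)|\simeq F(\Sigma\one)$ is invertible, hence compact. So the map $\sk_d|F(C_\bullet)|\to F(\Sigma\one)$ has a section for some $d$. Tensoring with $F(x)$, we see that $\sk_d|F(C_\bullet\otimes x)|\to F(\Sigma x)$ has a section which is natural in $x$. Put $n:=d+1$ and take $n$-th cross effects. We find that
\begin{equation}\label{eq:skeleton}
\sk_d|\diag Z|\too|\diag Z|\simeq\ce_nF(\Sigma x_1,\ldots,\Sigma x_n)
\end{equation}
has a section, where $Z$ is the $n$-fold simplicial object $\ce_nF(C_\bullet\otimes x_1,\ldots,C_\bullet\otimes x_n)$.

The object $Z$ vanishes whenever one of its $n$ indices is zero. We claim that $\sk_d|\diag Z|\to|\diag Z|$ is null for every $Z$ with this property. This will give $\ce_nF=0$.

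Let $\cE$ be the category of $n$-fold simplicial spectra with this vanishing property. The analogous category for $\cW$ is $\cE\otimes\cW$, and both functors preserve colimits. So it suffices to show that the natural transformation is null on $\cE$. There, the functor $e_m:Z\mapsto Z_{m,\ldots,m}$ is corepresented by the external product of $n$ copies of $\Sigma^\infty(\Delta^m/\sk_0\Delta^m)$. Since $\Delta^m/\sk_0\Delta^m$ is connected, the Yoneda lemma shows that $\Nat(e_m,|\diag-|)$ is $n$-connective. The functor $\sk_d|\diag-|$ is a finite extension of retracts of the $\Sigma^me_m$ with $m\le d$. Hence $\Nat(\sk_d|\diag-|,|\diag-|)$ is $(n-d)$-connective, and its $\pi_0$ vanishes.
\end{proof}

Call an enriched category {\em directed} if it is non-empty and any two of its objects are retracts of a third. Algebras and objects of $\Cat(\cV)$ are directed. Directed categories are stable under tensor products and under $F_\ast$.

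\begin{lemma}\label{lem:Morita}
If $\cA$ is directed, then $\perf(F_\ast\cA)\to F_!(\perf(\cA))$ is an equivalence.
\end{lemma}
\begin{proof}
The functor is fully faithful by \eqref{eq:hom}. Let $\cC$ be its quotient, and let $\bar y:\perf(\cA)\to\Ind\cC$ be induced by $y$. We must show that $\bar y=0$.

Let $\cS\subset\perf(\cA)$ consist of the retracts of the objects $v\otimes a$, with $v\in\cV^\omega$ and $a\in\cA$. It is closed under finite sums, because $\cA$ is directed. The smallest thick subcategory containing it is $\perf(\cA)$. The object $F(v)$ is dualizable, and the canonical map $F(v)\otimes y(a)\to y(v\otimes a)$ is an equivalence by \eqref{eq:hom}. Hence $\bar y$ vanishes on $\cS$.

By Step 3 of \S\ref{sec:lax}, the functor $\bar y$ has finite degree and its layers are exact in each variable. If it has degree $\le n$, then $\partial_n\bar y=\ce_n\bar y$ vanishes on $\cS^n$, and therefore everywhere. Descending induction on $n$ gives $\bar y=0$.
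\end{proof}

In particular $F_!(\perf(A))\simeq\perf(F(A))$ for every algebra $A$, and $F_\ast$ preserves Morita equivalences between directed categories. The symmetric monoidal category $\Cat(\cV)$ is the localization of the category of directed $\cV$-categories at the Morita equivalences. Let $\mathrm{Base}$ be the category of bases and $\otimes$-functors preserving sifted colimits. By localizing the change of enrichment, we obtain a functor $\cV\mapsto\Cat(\cV)$, $F\mapsto F_!$, from $\mathrm{Base}$ to symmetric monoidal categories. We view it as a diagram of large categories
\begin{equation}\label{eq:diagram}
J:=\mathrm{Base}\times\mathrm{Fin}_\ast\too\CAT\,,\qquad(\cV,\langle n\rangle)\mapsto\Cat(\cV)^n\,.
\end{equation}

It remains to pass to motives. Let $\cE$ now be the subcategory of $\Fun([1],\CAT)$ whose objects are the functors $U^n:\Cat(\cV)^n\to\Mot(\cV)^n$, and whose morphisms are the squares in which the functor between the categories of motives is polynomial. The functor $U^n$ is the universal localizing invariant of the base $\cV^n$. So, by Proposition \ref{prop:faithful}, the source functor $\cE\to\CAT$ induces inclusions of components on mapping spaces.

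Every transition functor of \eqref{eq:diagram} lies in these components. Indeed, it is built from functors $F_!$, tensor products, units and projections. Each of these covers a polynomial functor on motives, by part (i) and because $U$ is a $\otimes$-functor. Hence the full subcategory of $J\times_\CAT\cE$ on the objects $((\cV,\langle n\rangle),U^n)$ maps to $J$ by an equivalence. In other words, \eqref{eq:diagram} lifts uniquely to $\cE$ with the prescribed values on objects. The same uniqueness, for fixed $\cV$, shows that the lift gives $\Mot(\cV)$ its usual symmetric monoidal structure. This proves Theorem \ref{thm:main}(ii).\qed

\subsection*{Proof of Corollary \ref{cor:etale}}
The symmetric monoidal categories $\cD(S)$ satisfy finite \'etale descent. By \cite[Cor.~C.13]{BH}, they therefore extend to a functor on the category of spans of qcqs schemes whose forward maps are finite \'etale. Let $f_\otimes:\cD(T)\to\cD(S)$ be the $\otimes$-functor attached to a forward map $f$. On a finite \'etale cover of $S$ which splits $f$, it becomes the tensor product over the sheets of $f$. Pull-back to this cover is conservative and preserves colimits, so $f_\otimes$ preserves sifted colimits. We thus have a functor from spans to $\mathrm{Base}$. Its composite with the product-preserving functor $\Mot$ is the required normed $\infty$-category, with $\Rnc_f:=\Mot(f_\otimes)$.

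For fields, $f_\otimes(V)$ is the Galois descent of the tensor product of the conjugates of $V$. This is the functor used in \cite[\S6]{Tabuada}, so $f_\otimes(A)=\Rnc_{l/k}(A)$ for every dg algebra $A$. If $A$ and $A'$ are smooth and proper, every element of $K_0(A^\op\otimes A')$ is the class of a perfect bimodule $B=\hom(A',gA)$, for a functor $g:\perf(A)\to\perf(A')$. By \eqref{eq:hom}, the functor $(f_\otimes)_!(g)$ is given by the bimodule $f_\otimes(B)$. This is how \eqref{eq:Tabuada} is defined on morphisms.\qed

\section{Proof of Theorem \ref{thm:coefficients}}
The additive functor $\varphi^\ast$ extends by $R$-linearity and preserves smooth proper dg algebras. So we may assume that $l/k$ is separable. Let $L/k$ be a finite Galois extension containing $l$, with group $G$. Put $E:=\Hom_k(l,L)$ and $\cR:=\Rnc_{l/k}$. We work in homotopy categories. The idea is to show that $\cR$ acts on morphisms by polynomial laws in the sense of Roby \cite{Roby}.

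Compatibility with base change gives an isomorphism of $\otimes$-functors
\begin{equation}\label{eq:split}
\cR(M)_L\simeq\bigotimes_{\sigma\in E}\sigma^\ast M\,.
\end{equation}
For a finite set $I$, the motive $\cR(\one^I)$ is that of the \'etale $k$-algebra $\cR(l^I)$, which corresponds to the $G$-set $I^E$. So $\Hom(\one,\cR(\one^I))=K_0(\cR(l^I))$ is free on the orbits, and base change to $L$ sends an orbit to its indicator function. For every ring $R$, base change therefore identifies $\Hom(\one,\cR(\one^I))\otimes R$ with the $G$-invariant elements of $R^{I^E}=(R^I)^{\otimes E}$.

For $r\in R^I$, the tensor $r^{\otimes E}$ is invariant. It thus defines a morphism $w(r):\one\to\cR(\one^I)$ in $\Ho_R(k)$. For $s\in R^J$ and any integer matrix $m:\bbZ^J\to\bbZ^I$, we have
\begin{equation}\label{eq:identities}
\cR(m)\circ w(s)=w(ms)\,,\qquad w(s\otimes r)=w(s)\otimes w(r)\,,\qquad w(1)=\id\,.
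\end{equation}
Indeed, these identities can be checked after base change to $L$, where they follow from \eqref{eq:split}.

Let $f_i:M\to N$, $i\in I$, be morphisms of motives, and let $f:\one^I\otimes M\to N$ be the morphism with these components. We define
\begin{equation}\label{eq:definition}
\cR\Big(\sum_{i\in I}f_i\otimes r_i\Big):=\cR(f)\circ\big(w(r)\otimes\id_{\cR(M)}\big)\,.
\end{equation}
An abelian group is the sifted colimit of the finitely generated free abelian groups mapping to it. Hence the {\em set} $\Hom(M,N)\otimes R$ is the colimit of the sets $R^I$ over all homomorphisms $\bbZ^I\to\Hom(M,N)$. The first identity of \eqref{eq:identities} says that \eqref{eq:definition} is compatible with the transition maps of this colimit. So \eqref{eq:definition} is well defined.

The composite of $\sum f_i\otimes r_i$ with $\sum g_j\otimes s_j$ is represented by $g\circ(\id_{\one^J}\otimes f)$ and $s\otimes r$. Their tensor product is represented by $g\otimes f$ and $s\otimes r$. So, by the second identity, \eqref{eq:definition} respects composition and tensor products. By the third identity, it sends $f\otimes1$ to $\cR(f)\otimes1$, so it respects identities and the monoidal constraints. After splitting idempotents we obtain a $\otimes$-functor $\Ho_R(l)\to\Ho_R(k)$, natural in $R$.

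It preserves noncommutative Chow motives because $\cR$ preserves smooth proper dg algebras \cite[Thm.~2.2]{Tabuada}. Finally, for binomial rings, \eqref{eq:Tabuada} is defined on morphisms as the unique extension of the integral maps which is natural in the binomial ring \cite[\S10--11]{Tabuada}. So it agrees with \eqref{eq:definition}.\qed

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}
We use the following consequence of \cite[Thm.~2.6]{Tabuada} and Corollary \ref{cor:etale}: for every quasi-projective $l_s$-scheme $Y$,
\begin{equation}\label{eq:separable}
\Rnc_{l_s/k}(U(Y))\simeq U(\cR_{l_s/k}(Y))\,.
\end{equation}
The implication (b) $\Rightarrow$ (c) follows from Theorem \ref{thm:coefficients}, since the homotopy category of $\Mot(k;R)$ is $R$-linear and idempotent complete and so receives a functor from $\NChow_R(k)$. If $q=1$, then (a) is trivial and (b) is \eqref{eq:separable}. From now on $q>1$, and $p$ is the characteristic of $k$.

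We need two lemmas. For $K$-theory, the second case of the first one goes back to Weibel \cite{Weibel}.

\begin{lemma}\label{lem:invert}
Let $g:X\to X'$ be a morphism of smooth quasi-projective schemes over a field $K$ of characteristic $p$. Assume that $g$ is an iterated relative Frobenius, or a torsor under a vector bundle. Then $g^\ast:U(X')[1/p]\to U(X)[1/p]$ is an equivalence.
\end{lemma}
\begin{proof}
The ring $K_0(X)$ acts on $U(X)$ by tensor product, and its elements of rank zero are nilpotent. So a class whose rank is locally a power of $p$ acts invertibly on $U(X)[1/p]$.

Let $g$ be an iterated Frobenius. It is finite and flat, and its degree is locally a power of $p$. The composite $g_\ast g^\ast$ is multiplication by $[g_\ast\cO_X]$. The composite $g^\ast g_\ast$ is the integral transform with kernel $\cO_{X\times_{X'}X}$. This kernel is filtered by the powers of the nilpotent ideal $I$ of the diagonal. By additivity, $g^\ast g_\ast$ acts on $U(X)$ as the class $\sum_j[I^j/I^{j+1}]\in K_0(X)$, whose rank is the degree of $g$. Hence both $g^\ast$ and $g_\ast$ become equivalences after inverting $p$.

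Next consider the exact sequence $\cN\to\perf(\bbP^1)\to\perf(\bbA^1)$, where $\cN$ consists of the complexes supported at the point at infinity $i:\Spec K\to\bbP^1$. Push-forward along $\Fr:t\mapsto t^p$ acts on this sequence. By the first part, it acts invertibly on $U(\cN)[1/p]$. The category $\cN$ is generated by $i_\ast K$, whose Ext-algebra is $K\oplus K[-1]$. We have $\Fr_\ast i_\ast\simeq i_\ast$. Moreover $\Fr_\ast$ kills the class of degree one, because the extension $\Fr_\ast(\cO/\mathfrak m_\infty^2)$ splits. Hence $i_\ast$ identifies $\perf(K)$ with the colimit of $\cN\to\cN\to\cdots$ along $\Fr_\ast$. Since $U$ is finitary, $i_\ast:\one[1/p]\to U(\cN)[1/p]$ is an equivalence.

Now $U(\bbP^1)\simeq\one\oplus\one$, with basis $[\cO]$ and $[i_\ast K]=[\cO]-[\cO(-1)]$. It follows that $\one[1/p]\to U(\bbA^1)[1/p]$ is an equivalence. As $U$ is a $\otimes$-functor, this settles trivial torsors. The general case follows by Zariski Mayer--Vietoris \cite{TT} and induction on the size of a trivializing cover.
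\end{proof}

The second lemma is standard; compare \cite[\S A.5]{CGP}.

\begin{lemma}\label{lem:geometry}
Let $K'/K$ be a purely inseparable extension of degree $q$ and $X$ a smooth quasi-projective $K'$-scheme. Let $X^\varphi$ be the base change of $X$ along $\varphi:K'\to K$, $x\mapsto x^q$.
\begin{itemize}
\item[(i)] The counit $\epsilon:\cR_{K'/K}(X)_{K'}\to X$ is a composite of torsors under vector bundles.
\item[(ii)] There is a $K$-morphism $\pi:\cR_{K'/K}(X)\to X^\varphi$ whose base change to $K'$ is $\epsilon$ followed by the relative $q$-Frobenius of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
The ring $\Lambda:=K'\otimes_KK'$ is Artin local, with maximal ideal $\mathfrak m$ and residue field $K'$. For a $K'$-algebra $B$, the map $\epsilon$ is the reduction $X(B\otimes_{K'}\Lambda)\to X(B)$. Factor it through the sets $X(B\otimes_{K'}\Lambda/\mathfrak m^j)$. By smoothness, each step is a torsor under the pull-back of $T_X\otimes\mathfrak m^j/\mathfrak m^{j+1}$. This proves (i).

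For a $K$-algebra $B$, the $q$-th power is a $\varphi$-semilinear ring homomorphism $B\otimes_KK'\to B$. It induces a map $X(B\otimes_KK')\to X^\varphi(B)$, which defines $\pi$. If $B$ is a $K'$-algebra, this homomorphism is the multiplication $B\otimes_KK'\to B$ followed by the $q$-th power of $B$. This proves (ii).
\end{proof}

\subsection*{Proof of (a) $\Rightarrow$ (b)}
Apply Lemma \ref{lem:geometry} to $l/l_s$, and consider
$$
\pi^\ast:\varphi^\ast U(X)=U(X^\varphi)\too U(\cR_{l/l_s}(X))\,.
$$
By Lemma \ref{lem:invert}, it becomes an equivalence after base change to $l$ and inversion of $p$. Base change followed by restriction of scalars is the functor $-\otimes U(l)$ on $\Mot(l_s)$. The composite $\one\to U(l)\to\one$ of extension and restriction of scalars is multiplication by $q$, so $\one[1/p]$ is a retract of $U(l)[1/p]$. Hence $\pi^\ast[1/p]$ is already an equivalence over $l_s$.

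The functor $\Rnc_{l_s/k}$ is finitary. By \eqref{eq:split} it sends $p\in\End(\one)=\bbZ$ to $p^{[l_s:k]}$. Being a $\otimes$-functor, it therefore commutes with inverting $p$. Applying it to $\pi^\ast[1/p]$ and using \eqref{eq:separable}, we obtain
$$
\Rnc_{l/k}(U(X))[1/p]\simeq U(\cR_{l_s/k}(\cR_{l/l_s}(X)))[1/p]=U(\cR_{l/k}(X))[1/p]\,.
$$
Since $p$ is invertible in $R$, this implies (b).

\subsection*{Proof of (c) $\Rightarrow$ (a)}
The schemes $\bbP^1_l$ and $\Spec l\amalg\Spec l$ have isomorphic motives in $\NChow_R(l)$. Put $Y:=\cR_{l/k}(\bbP^1_l)$. By (c), we have $U(Y)\otimes R\simeq U(Y')\otimes R$ for a finite \'etale $k$-scheme $Y'$. Let $K\subset\bar k$ be a separable and an algebraic closure of $k$. Then $U(Y_K)\otimes R$ is a finite sum of copies of the unit.

The unit of $\Mot(K)$ is compact, and $\bbK(Y_K)$ is connective because $Y_K$ is regular. So the group of morphisms from the unit to $U(Y_K)\otimes R$ is $K_0(Y_K)\otimes R$. The same holds over $\bar k$, and the unit has endomorphism ring $R$ over both fields. It follows that $K_0(Y_K)\otimes R\to K_0(Y_{\bar k})\otimes R$ is bijective. Taking determinants, we conclude that
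\begin{equation}\label{eq:Pic}
\Pic(Y_K)\otimes R\too\Pic(Y_{\bar k})\otimes R
\end{equation}
is surjective.

We now compute this map. We have $l\otimes_kK=\prod_{i=1}^sl_i$, where $s=[l_s:k]$ and each $l_i/K$ is a purely inseparable field extension of degree $q$. Thus $Y_K=\prod_i\cR_{l_i/K}(\bbP^1)$. By Lemma \ref{lem:geometry}(i), the morphism $Y_{\bar k}\to(\bbP^1_{\bar k})^s$ is a composite of torsors under vector bundles. So $\Pic(Y_{\bar k})$ is free on the prime divisors $H_1,\ldots,H_s$, where $H_i$ is the preimage of $\infty$ in the $i$-th factor.

Let $D_i\subset Y_K$ be the prime divisor which is the image of $H_i$ under the homeomorphism $Y_{\bar k}\to Y_K$. Then $(D_i)_{\bar k}=m_iH_i$ for some $m_i\geq 1$. The complement of $\bigcup_iD_i$ is the affine space $\prod_i\cR_{l_i/K}(\bbA^1)$, so the $D_i$ generate $\Pic(Y_K)$.

Choose a basis $e_1=1,e_2,\ldots,e_q$ of $l_i$ over $K$. In the chart $\cR_{l_i/K}(\bbP^1\smallsetminus\{0\})=\Spec K[x_1,\ldots,x_q]$, the divisor $H_i$ has the equation $\sum_je_jx_j=0$ over $\bar k$. So a scalar multiple of $(\sum_je_jx_j)^{m_i}$ has coefficients in $K$. The coefficients of $x_1^{m_i}$ and $x_1^{m_i-1}x_2$ in this power are $1$ and $m_ie_2$. Hence $m_ie_2\in K$, which forces $p\mid m_i$.

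The cokernel of \eqref{eq:Pic} therefore surjects onto $(R/pR)^s$. Since it vanishes, $p$ is invertible in $R$, and so is $q$.\qed

\begin{thebibliography}{99}

\bibitem{BH} T.~Bachmann and M.~Hoyois, {\em Norms in motivic homotopy theory}. Ast\'erisque {\bf 425} (2021).

\bibitem{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, {\em $K$-theory and polynomial functors}. arXiv:2102.00936.

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, {\em A universal characterization of higher algebraic $K$-theory}. Geom. Topol. {\bf 17} (2013).

\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, {\em Symmetric monoidal structure on non-commutative motives}. J. K-Theory {\bf 9} (2012).

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\em Pseudo-reductive groups}. Second edition, Cambridge University Press, 2015.

\bibitem{Ferrand} D.~Ferrand, {\em Un foncteur norme}. Bull. Soc. Math. France {\bf 126} (1998).

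\bibitem{GH} D.~Gepner and R.~Haugseng, {\em Enriched $\infty$-categories via non-symmetric $\infty$-operads}. Adv. Math. {\bf 279} (2015).

\bibitem{Goodwillie} T.~Goodwillie, {\em Calculus III: Taylor series}. Geom. Topol. {\bf 7} (2003).

\bibitem{HHR} M.~Hill, M.~Hopkins and D.~Ravenel, {\em On the nonexistence of elements of Kervaire invariant one}. Ann. of Math. {\bf 184} (2016).

\bibitem{HR} K.~Hilman and M.~Ramzi, {\em Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}. arXiv:2603.15873.

\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, {\em Higher traces, noncommutative motives, and the categorified Chern character}. Adv. Math. {\bf 309} (2017).

\bibitem{Karpenko} N.~Karpenko, {\em Weil transfer of algebraic cycles}. Indag. Math. {\bf 11} (2000).

\bibitem{Karpenko2} N.~Karpenko, {\em Incompressibility of quadratic Weil transfer of generalized Severi--Brauer varieties}. arXiv:1105.1017.

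\bibitem{McCarthy} R.~McCarthy, {\em Dual calculus for functors to spectra}. Contemp. Math. {\bf 271} (2001).

\bibitem{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, {\em Every motive is the motive of a stable $\infty$-category}. arXiv:2503.11338.

\bibitem{RZ} D.~Reutter and M.~Zetto, {\em Enriched $\infty$-categories as marked module categories}. arXiv:2501.07697.

\bibitem{Roby} N.~Roby, {\em Lois polynomes et lois formelles en th\'eorie des modules}. Ann. Sci. \'Ecole Norm. Sup. {\bf 80} (1963).

\bibitem{Tabuada} G.~Tabuada, {\em Weil restriction of noncommutative motives}. J. Algebra {\bf 430} (2015); arXiv:1307.7956.

\bibitem{TT} R.~Thomason and T.~Trobaugh, {\em Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{Waldhausen} F.~Waldhausen, {\em Algebraic $K$-theory of spaces}. Lecture Notes in Math. {\bf 1126}, Springer, 1985.

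\bibitem{Weibel} C.~Weibel, {\em Mayer--Vietoris sequences and module structures on $NK_\ast$}. Lecture Notes in Math. {\bf 854}, Springer, 1981.

\end{thebibliography}

\end{document}
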